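\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}

\newcommand{\cata}{\mathcal{A}}
\newcommand{\catc}{\mathcal{C}}
\newcommand{\catg}{\mathcal{G}}
\newcommand{\catp}{\mathcal{P}}
\newcommand{\catw}{\mathcal{W}}
\newcommand{\catx}{\mathcal{X}}
\newcommand{\gw}{\catg(\catw)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ahom}{\Hom_{\cata}}
\newcommand{\aext}{\operatorname{Ext}_{\cata}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\ZZ}{\operatorname{Z}}
\newcommand{\id}{\operatorname{id}}
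\newcommand{\xra}{\xrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Stability of Gorenstein Categories]{Stability of Gorenstein Categories via Contractible Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Sather-Wagstaff, Sharif, and White
that repeating the construction of the Gorenstein projective modules
produces no new modules. The proof applies to every additive subcategory of
an abelian category. It embeds a whole complex of Gorenstein objects in a
contractible complex and passes to cycles. It uses no pushout diagrams,
Horseshoe Lemma, or Ext, and the only closure property of Gorenstein objects
that it needs is closure under finite direct sums.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a ring and $\catp(R)$ its category of projective modules.
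The \emph{Gorenstein projective} modules of Enochs and Jenda~\cite{EJ},
which go back to Auslander and Bridger~\cite{AB}, are the cycles of
those exact complexes in $\catp(R)$ that stay exact under $\Hom_R(-,Q)$
for all projective $Q$. They form a category $\catg(\catp(R))$.
The cycles of the exact complexes in $\catg(\catp(R))$ that stay exact
under $\Hom_R(H,-)$ and $\Hom_R(-,H)$ for all Gorenstein projective $H$
form a second category $\catg^2(\catp(R))$. The following is the main
theorem of Sather-Wagstaff, Sharif, and White~\cite{SSW}, who state it
for commutative rings. We obtain it in Example~\ref{rings}.

\begin{intthm}\label{thma}
For every ring $R$ one has $\catg^2(\catp(R))=\catg(\catp(R))$.
\end{intthm}

The same construction attaches a category $\gw$ to any additive
subcategory $\catw$ of an abelian category; see Definition~\ref{defG}.
Its stability is proved in~\cite[(4.10)]{SSW} when $\catw$ is
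self-orthogonal, and by Huang~\cite[(4.1)]{Hu} in general. Kong and
Zhang~\cite[(3.1)]{KZ} show that it suffices to test exactness against
$\catw$. We prove this last and strongest form, in Theorem~\ref{main} and
Corollary~\ref{stable}.

\begin{intthm}\label{thmb}
Let $\catw$ be an additive subcategory of an abelian category $\cata$.
If $G$ is an exact complex in $\gw$ such that $\ahom(W,G)$ and
$\ahom(G,W)$ are exact for all $W$ in $\catw$, then the cycles of $G$
are in $\gw$. Consequently, $\catg^n(\catw)=\gw$ for all $n\geq 1$.
\end{intthm}

These statements are known; our contribution is the proof. The arguments
in~\cite{Hu,KZ,SSW} move along $G$ one term at a time, and the objects
they create are extensions that need not split. Huang resolves these
by iterated pushout, pullback, and horseshoe diagrams. Kong and Zhang use
two diagram lemmas together with the Horseshoe Lemma for complete
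resolutions~\cite[(4.4)]{SSW}. A short pushout argument of Estrada, Fu, and
Iacob~\cite[Thm.~1]{EFI}, for a related statement, takes closure under
extensions as a hypothesis. For modules there is also a proof by
Bouchiba~\cite{Bo}, through a chain of equalities of auxiliary classes.

We treat all the terms of $G$ at once, by embedding $G$ in a contractible
complex in $\catw$. The extensions that appear in the cokernel then split,
so the cokernel is a complex of the same kind as $G$, and no extension ever
has to be resolved. The embedding itself is a standard device. Complexes
are studied through contractible ones in the theory of Gorenstein
complexes~\cite{YL,ZR}, and cycles are taken along a projective resolution
of a complex in~\cite[pf.~of Thm.~4]{EFI}; compare also~\cite[(1.2.13)]{Fa}
for bounded complexes. We have not seen stability proved in this way.

Section~\ref{sec1} contains the definitions and two routine lemmata, and
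Section~\ref{sec2} proves both theorems. Neither relies on the papers above.
Section~\ref{sec3} is a supplement: it shows that the closure properties of
$\gw$, some of which are inputs to the earlier proofs, follow from stability.

\section{Categories and complexes}\label{sec1}

We begin with the terminology and with the elementary facts that we need.

\begin{defn}\label{biexact}
Let $\cata$ be an abelian category. Subcategories are understood to be full,
additive, and closed under isomorphisms, and $\catw$ is an arbitrary one.
A complex $X$ has differentials $\partial^X_n\colon X_n\to X_{n-1}$ and
\emph{cycles} $\ZZ_n(X)=\Ker(\partial^X_n)$. If $X$ is exact, then
$\ZZ_n(X)\cong\coker(\partial^X_{n+2})$.

The \emph{test functors} are the identity of $\cata$ and the functors
$\ahom(W,-)$ and $\ahom(-,W)$ for $W$ in $\catw$. Adapting a term
from~\cite{KZ}, we call $X$ \emph{$\catw$-biexact}, or just \emph{biexact},
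if $F(X)$ is exact for every test functor $F$. This applies in particular to
short exact sequences. As test functors are additive, contractible complexes
are biexact, and so are finite direct sums of biexact complexes.
\end{defn}

\begin{defn}[{\cite[(4.1)]{SSW}}]\label{defG}
The \emph{Gorenstein subcategory} $\gw$ consists of the objects isomorphic to
a cycle of a $\catw$-biexact complex with terms in $\catw$. It is closed under
finite direct sums, and the complexes $0\to W\xra{\id}W\to 0$ show that it
contains $\catw$. Put $\catg^1(\catw)=\gw$ and
$\catg^{n+1}(\catw)=\catg(\catg^n(\catw))$.
\end{defn}

The cycles of an exact complex are also the cokernels of its differentials,
so biexactness and $\gw$ are unchanged when $\cata$ is replaced by
$\cata^{\mathrm{op}}$.

\begin{lem}\label{cycles}
\begin{enumerate}[\quad\rm(a)]
\item\label{cyclesa}
An exact complex $X$ is biexact if and only if all the sequences
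$0\to\ZZ_n(X)\to X_n\to\ZZ_{n-1}(X)\to 0$ are biexact.
\item\label{cyclesb}
Let $0\to X'\to X\to X''\to 0$ be a sequence of complexes that is biexact in
each degree. If two of the complexes are biexact, then so is the third, and
so is each sequence $0\to\ZZ_n(X')\to\ZZ_n(X)\to\ZZ_n(X'')\to 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be a test functor; it is left exact. For an exact complex $X$, it
follows that the objects $F(\ZZ_n(X))$ are, naturally in $X$, the cycles of
$F(X)$. To see this, apply $F$ to $0\to\ZZ_n(X)\to X_n\to X_{n-1}$ if $F$ is
covariant, and to $X_{n+2}\to X_{n+1}\to\ZZ_n(X)\to 0$ if it is contravariant.

\eqref{cyclesa} Applying $F$ to the given sequences yields left exact sequences
whose last maps are the differentials of $F(X)$, viewed as maps to the cycles.
These are all epimorphisms precisely when $F(X)$ is exact.

\eqref{cyclesb} Applying $F$ yields a short exact sequence of complexes. Two of
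them are exact, hence so is the third. The induced sequence of cycles is
always left exact, and it is right exact because the cycles here are boundaries.
\end{proof}

\begin{lem}\label{splice}
The category $\gw$ is the largest class $\catc$ of objects such that each $M$
in $\catc$ admits biexact sequences
$$0\to M\to W\to M'\to 0\qquad\text{and}\qquad 0\to M''\to W'\to M\to 0$$
with $W,W'$ in $\catw$ and $M',M''$ in $\catc$.
\end{lem}

\begin{proof}
By Lemma~\ref{cycles}\eqref{cyclesa}, the class $\gw$ has this property.
If $\catc$ has it and $M_0$ is in $\catc$, then we can choose, recursively in
both directions, biexact sequences $0\to M_n\to W_n\to M_{n-1}\to 0$ for
$n\in\mathbb{Z}$, with $W_n$ in $\catw$ and $M_n$ in $\catc$. They splice to
a complex in $\catw$ that has $M_0$ as a cycle and is biexact by
Lemma~\ref{cycles}\eqref{cyclesa}.
\end{proof}

\section{Stability of Gorenstein subcategories}\label{sec2}

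Here is the first assertion of Theorem~\ref{thmb}.

\begin{thm}\label{main}
Every cycle of a $\catw$-biexact complex with terms in $\gw$ is in $\gw$.
\end{thm}

\begin{proof}
Let $\catc$ be the class of objects isomorphic to such a cycle. We check that
$\catc$ has the property in Lemma~\ref{splice}. By duality it is enough to
produce the first of the two sequences.

Let $G$ be a biexact complex with terms in $\gw$. For each $n$,
Lemma~\ref{splice} provides a biexact sequence
\begin{equation}\label{star}\tag{$\ast_n$}
0\to G_n\xra{\iota_n}W_n\to H_n\to 0
\end{equation}
with $W_n$ in $\catw$ and $H_n$ in $\gw$. Define a contractible complex $D$
and a morphism $\alpha\colon G\to D$ by
$$D_n=W_n\oplus W_{n-1},\qquad
\partial^D_n=\begin{pmatrix}0&\id\\0&0\end{pmatrix},\qquad
\alpha_n=\begin{pmatrix}\iota_n\\ \iota_{n-1}\partial^G_n\end{pmatrix}.$$
One has $\partial^D_n\alpha_n=\alpha_{n-1}\partial^G_n$ and $\ZZ_n(D)=W_n$.
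Set $C=\coker(\alpha)$.

As \eqref{star} stays exact under $\ahom(-,W_{n-1})$, there is a map
$h_n\colon W_n\to W_{n-1}$ with $h_n\iota_n=\iota_{n-1}\partial^G_n$. The
automorphism $\bigl(\begin{smallmatrix}\id&0\\-h_n&\id\end{smallmatrix}\bigr)$
of $D_n$ carries $\alpha_n$ to
$\bigl(\begin{smallmatrix}\iota_n\\0\end{smallmatrix}\bigr)$. Thus, in degree
$n$ the sequence
$$0\to G\xra{\alpha}D\to C\to 0$$
is isomorphic to the direct sum of \eqref{star} and
$0\to 0\to W_{n-1}\xra{\id}W_{n-1}\to 0$. So it is biexact in each degree, and
$C_n\cong H_n\oplus W_{n-1}$ is in $\gw$.

Since $G$ and $D$ are biexact, Lemma~\ref{cycles}\eqref{cyclesb} shows that
$C$ is biexact, whence $\ZZ_n(C)$ is in $\catc$, and that
$$0\to\ZZ_n(G)\to W_n\to\ZZ_n(C)\to 0$$
is biexact. This is the required sequence.
\end{proof}

The next result completes the proof of Theorem~\ref{thmb}.

\begin{cor}\label{stable}
If $\catx$ is a subcategory with $\catw\subseteq\catx\subseteq\gw$, then
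$\catg^n(\catx)\subseteq\gw$ for all $n\geq 1$. In particular,
$\catg^n(\catw)=\gw$ for all $n\geq 1$.
\end{cor}

\begin{proof}
An $\catx$-biexact complex with terms in $\catx$ is $\catw$-biexact and has
terms in $\gw$. Theorem~\ref{main} therefore gives
$\catw\subseteq\catg(\catx)\subseteq\gw$, and the first claim follows by
induction. For the second, take $\catx=\catw$ and recall that
$\gw\subseteq\catg^n(\catw)$.
\end{proof}

\begin{ex}\label{rings}
Let $\cata$ be the category of modules over a ring $R$, and let
$\catw=\catp(R)$. The functors $\Hom_R(P,-)$ with $P$ projective are exact,
so $\gw$ is the category of Gorenstein projective modules. The case $n=2$ of
Corollary~\ref{stable} is then Theorem~\ref{thma}. Taking $\catw$ to be the
injective modules gives the Gorenstein injective version.
\end{ex}

\section{Consequences}\label{sec3}

The results of this section are known and were not used above. The first
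is~\cite[(4.9)]{SSW}, without its hypothesis that $\catx$ be closed under
extensions; compare~\cite[Sec.~4]{Hu}. We write $\aext^1$ for Yoneda's Ext.

\begin{cor}\label{gencogen}
Let $\catw\subseteq\catx$ be subcategories with
$\aext^1(X,W)=0=\aext^1(W,X)$ for all $X$ in $\catx$ and $W$ in $\catw$.
Assume that each $X$ in $\catx$ admits exact sequences
$0\to X\to W\to X'\to 0$ and $0\to X''\to W'\to X\to 0$ with $W,W'$ in $\catw$
and $X',X''$ in $\catx$. Then $\catg^n(\catx)\subseteq\gw$ for all $n\geq 1$.
\end{cor}

\begin{proof}
The vanishing of Ext makes these sequences $\catw$-biexact. Hence
$\catx\subseteq\gw$ by Lemma~\ref{splice}, and Corollary~\ref{stable} applies.
\end{proof}

For the next result, compare~\cite[(4.4), (4.11)]{SSW} and~\cite[Sec.~4]{Hu}.

\begin{prop}\label{closure}
\begin{enumerate}[\quad\rm(a)]
\item\label{closurea}
The category $\gw$ is closed under direct summands.
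\item\label{closureb}
If two terms of a biexact sequence $0\to A\to B\xra{g}C\to 0$ are in $\gw$,
then so is the third.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{closurea} Let $e$ be an idempotent endomorphism of an object $M$ of
$\gw$. The complex $\cdots\xra{e}M\xra{\id-e}M\xra{e}\cdots$ is contractible
and has the image of $e$ as a cycle. Apply Theorem~\ref{main}.

\eqref{closureb} Suppose that $C$ is in $\gw$, and choose a biexact sequence
$0\to C'\to W\to C\to 0$ with $W$ in $\catw$ and $C'$ in $\gw$. Lifting
$W\to C$ along $g$ gives a morphism from this sequence to the given one that
is the identity on $C$. Its mapping cone
$$0\to C'\to A\oplus W\to B\oplus C\xra{(g\ \ \id)}C\to 0$$
is biexact by Lemma~\ref{cycles}\eqref{cyclesb}. The kernel of $(g\ \ \id)$ is
isomorphic to $B$, so Lemma~\ref{cycles}\eqref{cyclesa} yields a biexact sequence
\begin{equation}\label{rot}\tag{$\dagger$}
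0\to C'\to A\oplus W\to B\to 0.
\end{equation}

If $A$ is also in $\gw$, then dually there is a biexact sequence
$0\to B\to W'\oplus C\to A'\to 0$ with $W'$ in $\catw$ and $A'$ in $\gw$.
Splicing it with~\eqref{rot} gives a biexact complex in $\gw$ having $B$ as a
cycle, so $B$ is in $\gw$ by Theorem~\ref{main}.

If instead $B$ and $C$ are in $\gw$, then the case just proved, applied
to~\eqref{rot}, puts $A\oplus W$ in $\gw$; now use part~\eqref{closurea}.
The remaining case is dual.
\end{proof}

Finally, we recover~\cite[Thm.~B]{SSW}.

\begin{cor}\label{exactcat}
Assume that $\aext^1(W,W')=0$ for all $W,W'$ in $\catw$. Then $\gw$ is closed
under direct summands and extensions. If $\catw$ is closed under kernels of
epimorphisms, or under cokernels of monomorphisms, then $\gw$ has the same
property.
\end{cor}

\begin{proof}
The sequences in Lemma~\ref{splice} show that $\aext^1(W,M)=0=\aext^1(M,W)$
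for $M$ in $\gw$ and $W$ in $\catw$. So an exact sequence
$0\to A\to B\xra{g}C\to 0$ with $A$ and $C$ in $\gw$ is biexact, and the first
claim follows from Proposition~\ref{closure}.

We treat kernels of epimorphisms; the other case is dual. Let $B$ and $C$ be
in $\gw$. The sequence stays exact under each $\ahom(-,W)$, so by
Proposition~\ref{closure} it suffices to show that each map $W\to C$ with $W$
in $\catw$ factors through $g$. Lemma~\ref{splice} gives an epimorphism
$p\colon U\to B$ and an exact sequence $W_1\xra{d}W_0\xra{q}C\to 0$, with
$U,W_0,W_1$ in $\catw$, such that each such map factors through $q$. Write
$gp=qu$. As $gp$ is an epimorphism, so is $(u\ \ d)\colon U\oplus W_1\to W_0$.
Its kernel is in $\catw$, so it splits, say $us+dt=\id$. Then $q=qus=gps$
factors through $g$, as required.
\end{proof}

\end{document}
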